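# A short proof of the classification of irreducible geometric subgroups of classical algebraic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burness, Ghandour and Testerman determined the restricted irreducible modules of a classical algebraic group that remain irreducible for a disconnected, positive-dimensional, geometric maximal subgroup. We give a short proof of their theorem in all characteristics. It uses only standard highest weight theory. In particular, it does not use the classification theorems of Seitz and Ford.

## 1. Introduction

Let $K$ be an algebraically closed field of characteristic $p\ge0$. Let $G$ be simply connected of type $A_n$ ($n\ge1$), $B_n$ ($n\ge3$, $p\ne2$), $C_n$ ($n\ge2$) or $D_n$ ($n\ge4$), with natural module $W$. Let $V=L(\lambda)$ be a nontrivial, $p$-restricted, tensor-indecomposable irreducible module, with $\lambda=\sum a_i\lambda_i$ in Bourbaki's labelling.

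The *support* of $\lambda$ is $\{i:a_i\neq0\}$. The *spin weights* are $\lambda_n$ in type $B_n$ and $\lambda_{n-1},\lambda_n$ in type $D_n$. We write $p\mid m$ to mean that $m=0$ in $K$.

**Theorem** ([BGT, Theorem 1]). *Let $H$ be a positive-dimensional maximal subgroup of $G$ in one of the geometric classes $\mathcal C_1,\dots,\mathcal C_6$ of [LS], with $H/Z(G)$ disconnected. Then $V|_H$ is irreducible if and only if $(G,H,\lambda)$ appears in the following table.*

Here $t\ge2$, and $l\geq1$ unless stated otherwise.

| Case | $G$ | $H$ | $\lambda$ |
|---|---|---|---|
| 1 | $B_n$ | $D_n.2$ | those satisfying (1) below |
| 2 | $A_{2m-1}$ | $D_m.2$; $m\ge2$, $p\ne2$ | every $\lambda_k$ |
| 3 | $B_n$, $D_n$ | $(2^{t-1}\times B_l^t).S_t$; $\dim W=(2l+1)t$, $p\ne2$ | $\lambda_1$, spin weights |
| 4 | $A_n$ | $A_l^tT_{t-1}.S_t$; $n+1=(l+1)t$, $l\ge0$ | $\lambda_1,\lambda_n$; every $\lambda_k$ if $l=0$ |
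| 5 | $B_n$, $D_n$ | $D_lB_{n-l}.2$ ($l<n$), resp. $D_lD_{n-l}.2$ ($l<n/2$) | spin weights |
| 6 | $C_n$ ($p\ne2$), $D_n$ ($n$ even) | $A_{n-1}T_1.2$ | $\lambda_1$; $\lambda_3$ if $G=D_4$ |
| 7 | $D_n$ | $(D_l^t.2^{t-1}).S_t$; $n=lt$ | $\lambda_1$, spin weights; $\lambda_1+\lambda_{n-1}$, $\lambda_1+\lambda_n$ if $t=p=2$ and $l\ge3$ is odd |
| 8 | $C_n$ | $C_l^t.S_t$; $n=lt$ | $\lambda_1$; $\lambda_n$ if $p=2$; $\lambda_{n-1}+\frac{p-3}2\lambda_n$ if $t=2$, $p\ge3$ |
| 9 | $C_n$ | $D_n.2$; $p=2$ | $\lambda_n$; all $\lambda$ with $a_n=0$ |
| 10 | $C_n$, $D_n$ | $C_rD_l.2$, resp. $D_rD_l.2^2$ ($r>l$); $n=2rl$, $l\ge2$, $p\ne2$ | $\lambda_1$ |
| 11 | $A_n$ | $A_l^t.S_t$; $n+1=(l+1)^t$, $l\ge2$ | $\lambda_1,\lambda_n$; $\lambda_2,\lambda_{n-1}$ if $t=2$, $p\ne2$ |
| 12 | $B_n$ | $B_l^t.S_t$; $2n+1=(2l+1)^t$ | $\lambda_1$; $\lambda_4$ if $(l,t)=(1,2)$, $p\ne3$ |
| 13 | $C_n$ | $C_l^t.S_t$; $2n=(2l)^t$, $t$ odd, $p\ne2$ | $\lambda_1$; $\lambda_2$ if $(l,t)=(1,3)$; $\lambda_3$ if $(l,t)=(1,3)$, $p\ne3$ |
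| 14 | $D_n$ | $C_l^t.S_t$; $2n=(2l)^t$, $t$ even or $p=2$ | $\lambda_1$; $\lambda_3$, $\lambda_1+\lambda_4$, $\lambda_3+\lambda_4$ if $(l,t,p)=(1,3,2)$; $\lambda_7$ if $(l,t)=(1,4)$, $p\ne3$, or $(l,t)=(2,2)$, $p\ne5$ |
| 15 | $D_n$ | $(D_l^t.2^t).S_t$; $2n=(2l)^t$, $l\ge3$, $p\ne2$ | $\lambda_1$ |

The condition in case 1 is
$$
\begin{aligned}
&a_n=1;\\
&p\mid a_i+a_j+j-i\quad\text{whenever } i<j<n \text{ are consecutive elements of the support};\\
&p\mid 2a_i+2(n-i)+1\quad\text{for the largest } i<n \text{ in the support, if there is one.}
\end{aligned}\tag{1}
$$
In cases 6 and 14 the labels refer to the embeddings fixed below, which are those of [BGT]. For their images under a graph automorphism, relabel the weights accordingly.

### Previous work

To our knowledge, the only complete proof is that of [BGT]. It consists of four chapters of case analysis. It quotes Seitz's classification [Se] of irreducible connected subgroups, Ford's theorem [F] for cases 1 and 9, Premet's theorem on weights, and Lübeck's computed dimension tables.

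Case 1 is due to Ford, who proved it by a long study of spanning sets of weight spaces. Cavallin [C] extended that method. Cavallin and Testerman [CT] later corrected an error in [Se], and Burness and Testerman [BT] checked that the theorem above is unaffected.

### What is new

The statement is that of [BGT]. The new contribution is a much shorter proof that needs none of the results just listed. It has three parts.

1. **A Casimir operator of $H$ must act as a scalar, and hence so must all its $G$-conjugates** (§3). This gives a quadratic identity on $V$. In case 1 the identity yields Ford's congruences and also proves irreducibility. In cases 2 and 3 it forces long root vectors to have square zero.
2. **If $H$ has maximal rank, it is transitive on the extremal weights** (§4). This leaves only a few shapes for $\lambda$.
3. **All tensor product subgroups are treated together** (§5), by comparing the lexicographic order on the weights of $W$ with their heights.

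Several ingredients have earlier sources. Clifford theory and the comparison of heights are used in [BGT], and restriction to Levi subgroups is Seitz's basic tool. The identity in §3.1 is a characteristic identity in the sense of Bracken and Green [BG]. Quadratic modules were studied by Premet and Suprunenko [PS]. The modules in case 8 are those of Suprunenko and Zalesskii [SZ], which we realise by the classical oscillator construction. A self-duality argument like that for case 9 appears in [CT]. We do not quote results from these papers.

## 2. Preliminaries

### 2.1. The subgroups

By definition [LS], the positive-dimensional geometric subgroups are the stabilisers of subspaces, direct sum decompositions, tensor decompositions and forms. The following are connected modulo $Z(G)$:

- parabolic subgroups, and stabilisers of nondegenerate subspaces in type $C$;
- in type $D$, stabilisers of odd-dimensional nondegenerate subspaces and of nonsingular lines;
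- for $D_n$ with $n$ odd, the stabiliser of a pair of complementary totally singular subspaces;
- the stabiliser of a tensor product of two non-isometric spaces, unless both have even dimension and at least one is orthogonal;
- the normalisers of $Sp_{2m}$ and $SO_{2m+1}$ in $SL(W)$.

The following are not maximal:

- $D_{n/2}D_{n/2}.2<D_n$, and tensor products with a factor $SO_2$, which lie in stabilisers of direct sum decompositions;
- $A_1^t.S_t<SL_{2^t}$ and, for $p=2$, $A_{n-1}T_1.2<C_n$ and $D_m.2<A_{2m-1}$, which lie in larger stabilisers of forms.

What remains is the list in the table. (The normaliser of $SO_2$ in $SL_2$ belongs to case 4.) We make no further use of maximality.

We keep the names used in [BGT]. In cases 14 and 15 with $t=2$ and $l$ odd, the swap of the two factors lies outside $SO(W)$. This affects nothing below.

### 2.2. Standard facts

Put $X=H^\circ$, $\mathfrak g=\operatorname{Lie}G$ and $\mathfrak h=\operatorname{Lie}X$. Fix a maximal torus and Borel subgroup $T\le B$ of $G$, with Weyl group $\mathcal W$ and highest root $\theta$. For a positive root $\alpha$, let $e_\alpha,f_\alpha$ be the Chevalley root vectors, and put $e_i=e_{\alpha_i}$, $f_i=f_{\alpha_i}$.

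Write $\lambda=\sum\ell_i\varepsilon_i$ in the usual coordinates, and let $v$ be a highest weight vector. The weights in $\mathcal W\lambda$ are called *extremal*. All other weights of $V$ are strictly shorter.

**(F1)** (Curtis; see [J, II.3].) The module $V$ is irreducible for $\mathfrak g$, and only the multiples of $v$ are killed by all $e_\alpha$. For $p>0$, the simple restricted $\mathfrak g$-modules are determined by their highest weights modulo $p$.

**(F2)** (Smith; see [J, II.2.11].) For a standard Levi subgroup $L$, let $V_L$ be the sum of the weight spaces $V_\mu$ with $\lambda-\mu$ in the root lattice of $L$. Then $V_L$ is the irreducible $L$-module of highest weight $\lambda$, and the unipotent radical of $LB$ fixes it pointwise. This holds for irreducible modules of any connected reductive group.

**(F3)** (Steinberg [St, §11].) For $(G,p)=(C_n,2)$ and $\mu$ restricted with support in $\{1,\dots,n-1\}$, we have $L(\mu+\lambda_n)=L(\mu)\otimes L(\lambda_n)$. So our hypothesis gives $a_n=0$ or $\lambda=\lambda_n$. Here $L(\lambda_n)$ is the spin module, with weights $\pm\varepsilon_1\pm\dots\pm\varepsilon_n$.

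**(F4)** We use the usual descriptions of the smallest modules.

- For $SL(W)$, we have $L(\lambda_k)=\Lambda^kW$, and $L(a\lambda_1)=\operatorname{Sym}^aW$ if $a\lambda_1$ is restricted.
- For orthogonal $G$, all weights of a spin module are extremal. If $p\ne2$, then $L(\lambda_2)=\mathfrak g$.
- For $SL_m$, the module $L(\varepsilon_1-\varepsilon_m)$ is the image of $\mathfrak{sl}_m$ in $\mathfrak{pgl}_m$. For $Sp_{2m}$, the module $L(\lambda_2)$ is the only nontrivial composition factor of $\Lambda^2W$. In both modules the zero weight has multiplicity
$$z(m)=m-1-[p\mid m],$$
where the bracket is $1$ if $p\mid m$ and $0$ otherwise.

### 2.3. Two lemmas

**Lemma 1.**

(a) *Let $\alpha$ be a positive root with $(\lambda,\alpha)>0$. If $(G,p)=(C_n,2)$, assume that $a_n=0$ and $\alpha$ is short. Then $\lambda-\alpha$ is a weight of $V$. It is extremal if and only if $\langle\lambda,\alpha^\vee\rangle=1$.*

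(b) *Let $\alpha_i,\alpha_j$ be adjacent simple roots with $a_ia_j\ne0$ and $(\alpha_j,\alpha_j)=r(\alpha_i,\alpha_i)$, where $r\in\{1,2\}$. Then $\lambda-\alpha_i-\alpha_j$ has multiplicity $2-[p\mid a_i+ra_j+r]$.*

*Proof.* (a) We show that $f_\alpha v\ne0$ by induction on the height of $\alpha$. For $\alpha=\alpha_i$ we have $e_if_iv=a_iv\ne0$. Otherwise $\alpha=\beta+\gamma$ for positive roots $\beta,\gamma$ with $(\lambda,\beta)>0$. Then $e_\gamma f_\alpha v=cf_\beta v$, where $c=\pm1$, or possibly $c=\pm2$ in types $B$ and $C$.

For $(C_n,2)$, run this induction inside the system $D_n$ of short roots. There $c=\pm1$, and $\lambda$ takes the values $a_1,\dots,a_{n-1},a_{n-1}$ on the simple coroots. The last assertion of (a) follows by comparing lengths.

(b) The weight space is spanned by $f_if_jv$ and $f_jf_iv$. By (F1), the map $(e_i,e_j)$ embeds it in $Kf_jv\oplus Kf_iv$. The two images have coordinates $(a_i+r,\,a_j)$ and $(a_i,\,a_j+1)$. This matrix is nonzero and has determinant $a_i+ra_j+r$. ∎

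For the second lemma, suppose that $X$ has a maximal torus $S\le T$ with a cocharacter $y$ that is positive on all positive roots of $G$. Then $C_G(S)=T$, and $B_X=B\cap X$ is a Borel subgroup of $X$.

The group $N_H(S)\cap N_H(B_X)$ normalises $T$ and meets every coset of $X$ in $H$. Let $\Gamma$ be its image in $\mathcal W$. A *maximal vector* is a vector spanning a $B_X$-stable line. We write $L_X(\mu)$ for the irreducible $X$-module of highest weight $\mu|_S$.

**Lemma 2.** *The modules $L_X(\mu)$, for $\mu\in\Gamma\lambda$, are pairwise non-isomorphic composition factors of $V|_X$. The module $V|_H$ is irreducible if and only if there are no other factors, that is,*
$$\dim V=|\Gamma\lambda|\cdot\dim L_X(\lambda).\tag{2}$$
*In that case $V|_X=\bigoplus_{\mu\in\Gamma\lambda}L_X(\mu)$, and every maximal vector lies in some $V_\mu$ with $\mu\in\Gamma\lambda$.*

*Proof.* The cocharacter $y$ takes its maximum on the weights of $V$ only at $\lambda$. So the $S$-weight space of $\lambda|_S$ is the $B_X$-stable line $V_\lambda$. By conjugation, the same holds for each $\mu\in\Gamma\lambda$. Thus the $L_X(\mu)$ are distinct composition factors of multiplicity one. They form a single $H$-orbit, so the rest is Clifford's theorem. ∎

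## 3. Casimir operators: cases 1–3

In this section $p\ne2$, and $W$ carries a nondegenerate symmetric form. Let $u\wedge u'\in\mathfrak{so}(W)$ be the map $w\mapsto(u',w)u-(u,w)u'$.

### 3.1. Case 1: Ford's theorem

Put $\varepsilon_{-i}=-\varepsilon_i$ and $\ell_{-i}=-\ell_i$, with $\varepsilon_0=0$ and $\ell_0=0$. Choose a basis $b_{-n},\dots,b_n$ of $W$ such that $b_i$ has weight $\varepsilon_i$ and $(b_i,b_j)=\delta_{i,-j}$. Then $H$ is the stabiliser of $Kb_0$.

All products in this subsection are taken in $\operatorname{End}V$, and $x\circ x'=\frac12(xx'+x'x)$. Define
$$Q(u,u')=\sum_{j=-n}^n(u\wedge b_{-j})\circ(b_j\wedge u').$$
The sum runs over dual bases, so $Q\colon W\times W\to\operatorname{End}V$ is symmetric, bilinear and $G$-equivariant. Consider the condition
$$\text{there is } c\in K \text{ with } Q(u,u')=c\,(u,u')\ \text{ for all } u,u'\in W.\tag{3}$$

**Step 1. If $V|_H$ is irreducible, then (3) holds.**

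The operator $Q(b_0,b_0)$ commutes with $H$, so it is a scalar $c$. Since $G$ is transitive on unit vectors, $Q(u,u)=c(u,u)$ for all nonsingular $u$. These vectors are dense, and polarising gives (3).

**Step 2. Condition (3) holds if and only if, in $K$,**
$$a_n(a_n-1)=0\quad\text{and}\quad a_ic_i=0\ \ (i<n),\qquad\text{where } c_i=\ell_i+\ell_{i+1}+n-i-\tfrac12.\tag{4}$$

Put $F_{ij}=b_i\wedge b_{-j}$, so that $Q(b_i,b_{-i})=\sum_jF_{ij}\circ F_{ji}$. We have $F_{ii}v=\ell_iv$ and $F_{i,-i}=0$.

For $j\ne\pm i$, the elements $F_{ij},F_{ji}$ are root vectors for $\pm(\varepsilon_i-\varepsilon_j)$, with commutator $F_{ii}-F_{jj}$. The positive one kills $v$, so $(F_{ij}\circ F_{ji})v=\frac12|\ell_i-\ell_j|v$. The absolute value is taken before reducing modulo $p$. Summing gives $Q(b_i,b_{-i})v=q_iv$, where
$$q_0=\sum_{j=1}^n\ell_j,\qquad q_i=\ell_i^2+(n-i+\tfrac12)\ell_i+\sum_{1\le j<i}\ell_j\quad(1\le i\le n).$$
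Hence $q_i-q_{i+1}=a_ic_i$ for $1\le i<n$, and $q_n-q_0=\frac14a_n(a_n-1)$. So (4) says that all the $q_i$ are equal, and (3) implies (4).

Conversely, suppose that every $q_i$ equals $c$. Let $\mathcal R$ be the span of the operators $Q(u,u')-c(u,u')$. It is stable under conjugation by $G$. Let $\pi$ be the projection of $V$ onto its highest weight space. Then $\pi(Rv)=0$ for all $R\in\mathcal R$: we have just checked this for the pairs $(b_i,b_{-i})$, and every other pair of basis vectors changes the weight.

If $g$ lies in the unipotent radical of the opposite Borel subgroup, then $\pi g=\pi$. So $\pi(Rgv)=\pi(g^{-1}Rgv)=0$. These vectors $gv$ span $V$. Therefore the $G$-submodule $\mathcal RV$ lies in $\ker\pi$, and must be zero. This proves (3).

**Step 3. Necessity of (1).**

Split $V=V^+\oplus V^-$ according to the parity of $\sum_{i=1}^n(\ell_i-\mu_i)$ on weights $\mu$. Both parts are $X$-stable, and both are nonzero because $\lambda-\varepsilon_1$ is a weight.

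The group $H$ is generated by $X$ and a representative of the reflection in $\varepsilon_n$. This reflection changes $\sum\mu_i$ by $2\mu_n\equiv a_n\pmod 2$. So $H$ swaps $V^+$ and $V^-$ if $a_n$ is odd, and preserves them if $a_n$ is even.

If $V|_H$ is irreducible, then $a_n$ is odd and (4) holds. As $\lambda$ is restricted, $a_n=1$. For $a_n=1$, condition (4) is exactly (1). Indeed, $2c_i=2a_i+2(n-i)+1$ for the largest $i<n$ in the support, and $c_i-c_j=a_i+a_j+j-i$ for consecutive elements $i<j<n$ of the support.

**Step 4. Sufficiency of (1).**

Assume (1), so that (3) holds. Write $\mathfrak g=\mathfrak h\oplus\mathfrak m$ with $\mathfrak m=b_0\wedge W$. Let $\mathcal A\subseteq\operatorname{End}V$ be the unital algebra generated by $\mathfrak h$.

For $u,u'\perp b_0$, every term of $Q(u,u')$ with $j\ne0$ lies in $\mathcal A$. By (3), so does the term with $j=0$. Thus $\mathfrak m\circ\mathfrak m\subseteq\mathcal A$. Since $[\mathfrak m,\mathfrak m]\subseteq\mathfrak h$ and $[\mathfrak h,\mathfrak m]\subseteq\mathfrak m$, we obtain
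$$\mathfrak m\mathfrak m\subseteq\mathcal A,\qquad \mathfrak m\mathcal A=\mathcal A\mathfrak m.$$
Take $0\ne w\in V^\pm$. The space $\mathcal Aw+\mathcal A\mathfrak mw$ is $\mathfrak g$-stable, so it equals $V$ by (F1). As $\mathfrak m$ swaps $V^+$ and $V^-$, this forces $\mathcal Aw=V^\pm$.

So $V^+$ and $V^-$ are irreducible $X$-modules. They have no weight in common and are swapped by $H$. Hence $V|_H$ is irreducible. ∎

### 3.2. Cases 2 and 3

Now let $b_1,b_2,\dots$ be an orthonormal basis of $W$. In case 3, choose it adapted to the orthogonal decomposition, with $b_1,b_2$ in one summand and $b_3,b_4$ in another.

A basis of $\mathfrak h$ consists of the elements $x_{ij}=b_i\wedge b_j$ with $i<j$, where in case 3 we require $b_i,b_j$ to lie in the same summand. This basis is orthonormal for the $H$-invariant form $-\frac12\operatorname{tr}_W(xx')$. Write $\bar x$ for the action of $x\in\mathfrak g$ on $V$. Then $\Omega=\sum\bar x_{ij}^{\,2}$ commutes with $H$.

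Suppose that $V|_H$ is irreducible, so that $\Omega$ is a scalar. Take the long root vector
$$e=E_{12}\ \text{ in case 2},\qquad e=(b_1+\sqrt{-1}\,b_3)\wedge(b_2+\sqrt{-1}\,b_4)\ \text{ in case 3}.$$
As matrices on $W$, we have $e^2=0$ and $exe=\phi(x)e$ for $x\in\mathfrak g$. Here $\phi(x)=\operatorname{tr}(ex)$ in case 2, and $\phi(x)=\frac12\operatorname{tr}(ex)$ in case 3. The sum $\sum\phi(x_{ij})^2$ is $1$ in case 2 and $2$ in case 3, so it is nonzero.

The root subgroup element $g(s)$ acting as $1+se$ on $W$ satisfies
$$\operatorname{Ad}g(s)\,x=x+s[e,x]-s^2\phi(x)e=x+s[e,x]+\tfrac12s^2[e,[e,x]].$$
Comparing coefficients of $s^4$ in $g(s)\Omega g(s)^{-1}=\Omega$ gives $\bar e^{\,2}=0$.

It follows that conjugation by $1+s\bar e$ sends $\bar x$ to $\bar x+s[\bar e,\bar x]+\frac12s^2[\bar e,[\bar e,\bar x]]$, just as conjugation by $g(s)$ does. By (F1) and Schur's lemma, the operators $g(s)$ and $1+s\bar e$ differ by a scalar factor. Both are unipotent, so they are equal.

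Thus long root subgroups act on $V$ by polynomials of degree at most $1$. The root subgroup for $-\theta$ moves $v$ by a polynomial of degree $\langle\lambda,\theta^\vee\rangle$. Hence $\langle\lambda,\theta^\vee\rangle=1$. This says that $\lambda$ is some $\lambda_k$ in case 2, and is $\lambda_1$ or a spin weight in case 3.

Conversely, in case 2 the group $H$ contains a scalar multiple of every signed permutation matrix. The standard basis vectors of $\Lambda^kW$ afford distinct characters of the group of sign changes, and their lines are permuted transitively. So $\Lambda^kW$ is irreducible.

In case 3, $W$ is a sum of $t$ non-isomorphic irreducible $X$-modules permuted transitively by $H$, so it is irreducible. Also $H\le \operatorname{Spin}(W)$ contains all the Clifford products $b_ib_j$, since these lift diagonal sign changes. They generate the even Clifford algebra, which acts irreducibly on each spin module. ∎

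## 4. Maximal rank: cases 4–9

Here Lemma 2 applies with $S=T$. Let $\Phi_X$ be the root system of $X$, and put $\mathcal W_H=N_H(T)/T$.

If all weights of $V$ are extremal and $\mathcal W_H$ is transitive on them, then $V|_H$ is irreducible. The group $\mathcal W_H$ is $S_n\times\{\pm1\}$ in case 6. It contains all sign changes of $\mathcal W$ in cases 5, 7, 8 and 9, and it is transitive on the coordinates except in case 5. It equals $\mathcal W$ in case 4 with $l=0$. This proves irreducibility for all entries in cases 4–9 except the last family in each of cases 7, 8 and 9. We treat those below.

### 4.1. Necessary conditions

Suppose that $V|_H$ is irreducible, and exclude $(G,p,\lambda)=(C_n,2,\lambda_n)$. Then the following hold.

**(M1)** Every weight of $V$ lies in $\mathcal W_H\lambda+\mathbb Z\Phi_X$, and $\mathcal W_H$ is transitive on $\mathcal W\lambda$.

**(M2)** Let $L$ be a standard Levi subgroup. A weight vector of $V_L$ fixed by the positive root groups common to $X$ and $L$ has extremal weight.

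**(M3)** If $X$ and $L$ have no common root, then $\langle\lambda,\alpha^\vee\rangle\le1$ for every root $\alpha$ of $L$.

Property (M1) follows from Lemma 2, because the longest weights of $L_X(\mu)$ are conjugate to $\mu$ under the Weyl group of $X$. A vector as in (M2) is maximal by (F2), so Lemma 2 applies again. Finally, (M3) follows from (M2) and Lemma 1(a).

In cases 4, 5, 7 and 8, the group $X$ is given by a partition of the coordinates into *blocks*. Conjugating $H$ does not affect irreducibility, so we may distribute the coordinates among the blocks as we please. We can then arrange that any given simple root lies outside $\Phi_X$, except for $\alpha_n$ in case 8. So (M3) gives
$$a_i\le1\ \text{ for all } i,\ \text{ except possibly for } i=n \text{ in case 8}.\tag{5}$$

In cases 4, 7 and 8, if the blocks have size $d\ge2$, then also
$$\text{all but at most one of the numbers } \ell_i\ \text{(in type } D\text{, the numbers }|\ell_i|\text{) are equal}.\tag{6}$$
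To see this, note that by (M1) the group $S_d\wr S_t$ is transitive on the rearrangements of these numbers. It is not $2$-transitive, so at most one value occurs exactly once. For $2\le k\le dt-2$ it is not transitive on $k$-subsets, since some $k$-subset splits at most one block and another splits at least two. So no value occurs exactly $k$ times. This proves (6).

### 4.2. Cases 4, 5 and 6

In case 4 with $l=0$, apply (M3) with $L=G$ to get $\lambda=\lambda_k$. For $l\ge1$, (5) and (6) give $\lambda=\lambda_1$ or $\lambda_n$.

In case 5, $\mathcal W_H$ preserves each of the two blocks, so by (M1) all the $|\ell_i|$ are equal. By (5), $\lambda$ is a spin weight.

In case 6, take $\Phi_X=\{\varepsilon_i-\varepsilon_j\}$. By (M1), every weight has coordinate sum $\pm c$, where $c=\sum\ell_i$. Since $\lambda-\varepsilon_1-\varepsilon_2$ is a weight, $c=1$. So $\lambda=\lambda_1$, or $G=D_4$ and $\lambda=\lambda_3$. ∎

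### 4.3. Case 7

If $l=1$, then (M3) with $L=G$ shows that $\lambda$ is $\lambda_1$ or a spin weight. Let $l\ge2$. By (5) and (6), $\lambda$ is one of $\lambda_1,\lambda_{n-1},\lambda_n$, or a sum of two different ones.

Suppose that $\lambda=\lambda_{n-1}+\lambda_n$. Put $n-1$ and $n$ in one block, and $n-2$ in another. Let $L$ be the Levi subgroup of type $A_3$ with simple roots $\alpha_{n-1},\alpha_{n-2},\alpha_n$. It shares only the roots $\pm\alpha_{n-1},\pm\alpha_n$ with $X$. The module $V_L$ is the image of $\mathfrak{sl}_4$ in $\mathfrak{pgl}_4$. In every characteristic it contains the class of $\operatorname{diag}(1,1,0,0)$, which contradicts (M2).

Up to a graph automorphism normalising $H$, it remains to decide the case
$$\lambda=\lambda_1+\lambda_{n-1}=\nu+\varepsilon_1-\varepsilon_n,\qquad \nu=(\tfrac12,\dots,\tfrac12).$$
The weights of $V$ form the two orbits $\mathcal W\lambda$ and $\mathcal W\nu$, and $\mathcal W_H$ is transitive on each. So by Lemma 2, $V|_H$ is irreducible exactly when $\nu$ has the same multiplicity in $V$ as in $\bigoplus_{\mu\in\Gamma\lambda}L_X(\mu)$.

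In $V$ the multiplicity is $z(n)$, by (F2) for the Levi subgroup of type $A_{n-1}$.

The set $\Gamma\lambda$ consists of the $X$-dominant extremal weights. If $\nu$ occurs in $L_X(\mu)$, then $\mu-\nu$ has even sum on each block. This leaves one $\mu$ for each block, namely $\nu+\varepsilon_i-\varepsilon_j$, where $i$ and $j$ are the first and last indices of the block. By (F2), each contributes $z(l)$.

The criterion is therefore $z(n)=t\,z(l)$, that is,
$$1+[p\mid n]=t\,(1+[p\mid l]).$$
This holds exactly when $t=p=2$ and $l$ is odd. ∎

### 4.4. Case 8

**Necessity.** Assume that $(p,\lambda)\ne(2,\lambda_n)$, and put $a=a_n$. Then $\lambda=a\lambda_n$, or $\lambda=\lambda_k+a\lambda_n$ with $k<n$. For $l=1$ this follows from (M3) with $L$ of type $A_{n-1}$. For $l\ge2$ it follows from (5) and (6), which also give $k\in\{1,n-1\}$.

Suppose that $a>0$, so $p\ne2$ by (F3). Put $n-1$ and $n$ in different blocks, and take $L$ of type $C_2$. Its positive roots in common with $X$ are $2\varepsilon_{n-1}$ and $2\varepsilon_n$.

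By Lemma 1(a), $\mu=\lambda-\alpha_{n-1}-\alpha_n$ is a non-extremal weight. Adding a positive multiple of $2\varepsilon_{n-1}$ or $2\varepsilon_n$ to $\mu$ can give no weight other than $\lambda-\alpha_{n-1}$. So by (M2), the map $e_n\colon V_\mu\to V_{\lambda-\alpha_{n-1}}$ is injective. Hence $a_{n-1}=1$ and $\dim V_\mu=1$. Lemma 1(b) now gives $p\mid2a+3$.

Thus in all cases $\lambda=\lambda_k+a\lambda_n$, and if $a>0$ then $k=n-1$ and $p\mid 2a+3$. If $k=1$, then either $\lambda=\lambda_1$ or $n=t=2$, and $\lambda$ is in the table.

Let $k\ge2$, so that $n\ge3$, and either $l=1$ or $k=n-1$. For a weight $\mu$, count the blocks on which $\sum(\mu_i-a-1)$ is odd. By (M1), this count is the same for all weights of $V$. If $t\ge3$, we can put $k-1,k,\dots,n$ in distinct blocks. The count is then $n-k$ for $\lambda$, but $n-k+2$ for the weight $\lambda-\varepsilon_{k-1}-\varepsilon_k$. So $t=2$, and hence $l\ge2$ and $k=n-1$.

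It remains to show that $p=3$ if $a=0$. Put $n-1$ and $n$ in one block and $n-2$ in the other, and take $L$ of type $C_3$. As a $C_3$-module, $V_L$ is $L(\lambda_2)$, whose nonzero weights are the short roots. The common roots of $X$ and $L$ have base $2\varepsilon_{n-2},\alpha_{n-1},2\varepsilon_n$. So by (M2), $e_{n-1}$ embeds the zero weight space of $V_L$ in a line. Hence $z(3)\le1$, and $p=3$.

**Sufficiency.** Let $t=2$, $p\ge3$ and $\lambda=\lambda_{n-1}+\frac{p-3}2\lambda_n$. The space
$$R=K[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$$
is irreducible under the operators $x_i$ and $\partial_i$. The operators $x_ix_j$, $\partial_i\partial_j$ and $x_i\partial_j+\frac12\delta_{ij}$ give the oscillator representation of $\mathfrak{sp}_{2n}$ on $R$. With $1$, they generate all words of even length in the $x_i$ and $\partial_i$. So the even and odd parts $R^+$ and $R^-$ are irreducible $\mathfrak g$-modules.

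The Cartan element dual to $\varepsilon_i$ acts as $h_i=-x_i\partial_i-\frac12$. Up to scalars, the positive root vectors act as $\partial_i\partial_j$ ($i\le j$) and $x_j\partial_i$ ($i<j$). The representation is restricted, since $h_i^p=h_i$ and all root vectors have $p$-th power zero.

The vector $x_n$ is killed by the positive root vectors. It has weight $(-\frac12,\dots,-\frac12,-\frac32)$, which is $\lambda$ modulo $p$. So $V\cong R^-$ as $\mathfrak g$-modules, by (F1).

Splitting the variables into the two blocks gives
$$R^-=(R_1^+\otimes R_2^-)\oplus(R_1^-\otimes R_2^+),$$
a sum of two irreducible $\mathfrak h$-modules. So $V|_X$ has at most two composition factors. Since $|\Gamma\lambda|=2$, Lemma 2 shows that $V|_H$ is irreducible. ∎

### 4.5. Case 9

By (F3), we need only prove irreducibility when $a_n=0$. The algebra
$$\mathfrak h=\{x\in\mathfrak g:(xw,w)=0\text{ for all }w\in W\}$$
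is $G$-stable. So an element $g\in G$ preserves $M=U(\mathfrak h)v$ as soon as $gv\in M$. This holds for $g\in B$. It also holds for $g$ in the root group of $-\alpha_i$, because then $gv\in Kv+Kf_iv$, where $f_i\in\mathfrak h$ for $i<n$ and $f_nv=0$. Hence $M=V$, and $v$ generates $V|_H$.

A proper $H$-submodule $M'$ therefore does not have the weight $\lambda$. Since $-1\in\mathcal W_H$, it does not have the weight $-\lambda$ either. The module $V$ is self-dual, and the orthogonal complement of $M'$ is an $H$-submodule containing $v$. So $M'=0$. ∎

## 5. Tensor products: cases 10–15

Write $W=W_1\otimes\dots\otimes W_t$ and $X=X_1\cdots X_t$. In case 10 we split a factor $SO_4$ as $Sp_2\otimes Sp_2$, so that every $X_i$ is simple. Call $X$ *binary* if every $W_i$ has dimension $2$; in that case $t\ge3$. Since $X$ is irreducible on $W$, the weight $\lambda_1$ is always an example. In type $A$ we may replace $V$ by its dual.

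Let $S$ be a maximal torus of $X$. The *height* $h$ is the linear function on weights of $S$ that equals $1$ on every simple root of $X$. In their usual order, the weights of $W_i$ have heights
$$\tfrac12\delta_i,\ \tfrac12\delta_i-1,\ \dots,\ -\tfrac12\delta_i$$
for some integer $\delta_i$, with the height $0$ repeated if $X_i$ has type $D$. Number the factors so that $\delta_1\le\dots\le\delta_t$. Put $\delta=\delta_2+\dots+\delta_t$, and let $\beta_i$ be the first simple root of $X_i$.

List the $S$-weights of $W$ lexicographically as $w_1,\dots,w_N$, with the first factor most significant. They are strictly decreasing on a suitable cocharacter of $S$. So we can choose $T$ and $B$ with $\varepsilon_i|_S=w_i$, where outside type $A$ we put $\varepsilon_{N+1-i}=-\varepsilon_i$. Then Lemma 2 applies. The group $\Gamma$ permutes the factors and may induce graph automorphisms on those of type $D$. In particular, it preserves $h$.

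Assume that $V|_H$ is irreducible. By Lemma 2, the weights of $V$ of greatest height are exactly those in $\Gamma\lambda$. Lemma 1(a) therefore gives:

**(H)** If $\alpha$ is a positive root with $(\lambda,\alpha)>0$, then $h(\alpha)\ge0$. If $h(\alpha)=0$, then $\lambda-\alpha\in\Gamma\lambda$ and $\langle\lambda,\alpha^\vee\rangle=1$.

### 5.1. The support of $\lambda$

**Lemma 3.** *Apart from $1$ and $2$, the support can contain only the following indices:*

- *$n-1$ and $n$, in type $A$;*
- *$3$, if $X$ is binary;*
- *$4$, for $B_1^2<B_4$ and $C_1^3<D_4$;*
- *$7$, for $C_1^4<D_8$ and $C_2^2<D_8$.*

*Proof.* Divide the list $w_1,\dots,w_N$ into $\dim W_1$ segments of length $m=N/\dim W_1$. The height falls by $\delta$ from the first to the last entry of each segment. It falls by at most $1$ from the first entry of a segment to the first entry of the next.

Call $h(w_1)-h(w_i)$ the depth of $w_i$. The first segment begins with depths $0,1,2$, or with $0,1,1,2$ if $X$ is binary. The second segment begins with depth $1$.

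Let $a_k\ne0$. In type $A$, assume by duality that $k\le N/2$. In type $D$, suppose first that $k\le n-2$. For $i\le k<j$, the weight $\varepsilon_i-\varepsilon_j$ is a positive root not orthogonal to $\lambda$, or a sum of two such roots. So (H) gives
$$h(w_i)\ge h(w_j)\qquad(i\le k<j).$$

If $k\le m$, take $j=m+1$. This gives $k\le2$, or $k=3$ with $X$ binary.

If $k>m$, then the segment containing $w_k$ is neither the first nor the last, because $k\le N/2$. Compare the last entry of the preceding segment with the first entry of the following one. This gives $\delta\le2$. As $\dim W_1\ge3$, we have $\delta_1\ge2$. Hence $t=2$, $N=9$ and $k=4$, so $X$ is $A_2^2$ or $B_1^2$.

For $A_2^2$, the weights $w_3,w_5,w_7$ have equal height, and $\ell_3>\ell_7$. Permuting these three coordinates of $\lambda$ gives at least three weights of greatest height. This is impossible, as $|\Gamma|\le2$.

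Finally let $G=D_n$ and $k\ge n-1$. Then $w_n$ ends a segment, and $2h(w_n)=\eta-\delta$, where $\eta=1$ if $W_1$ is symplectic and $\eta=0$ if it is orthogonal. The root $\varepsilon_{n-2}+\varepsilon_{n-1}$ has height $\eta-\delta+3$, or $\eta-\delta+2$ if $X$ is binary. By (H), this height is non-negative.

This excludes orthogonal $W_1$, for which $\delta\ge4$, and $X=C_1C_1D_r$, for which $\delta\ge5$. For $X=C_l^t$ we have $\delta=(t-1)(2l-1)$, which leaves $C_1^3$, $C_1^4$ and $C_2^2$. If $k=n$, then (H) also applies to $\varepsilon_{n-1}+\varepsilon_n$, of height $2-\delta$. This leaves only $C_1^3$. ∎

### 5.2. Support not contained in $\{1,2\}$

By Lemma 3, no $X_i$ has type $D$. Let $L$ be the centraliser in $G$ of the maximal torus of $X_1\cdots X_{t-1}$ inside $S$. Because the order is lexicographic, $L$ is a standard Levi subgroup. It contains $X_t$, and the positive root groups of the other $X_i$ lie in the unipotent radical of $LB$.

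**The $X_t$-module $V_L$ is irreducible.** It is semisimple by Clifford's theorem. By (F2), a maximal vector for $X_t$ in $V_L$ is maximal for $X$. So its $S$-weight is obtained by permuting the $t$ components of $\lambda|_S$. The first $t-1$ components are unchanged, hence so is the last. The vector is therefore a multiple of $v$, which proves the claim.

**Type $A$.** Here $X_t$ lies diagonally in the derived group of $L$, which is a product of copies of $SL(W_t)$. Suppose that the support meets both $\{1,2\}$ and $\{n-1,n\}$. Then $V_L=U\otimes U'$, where $U$ and $U'$ are nontrivial restricted irreducible $SL(W_t)$-modules. Extend them to $GL(W_t)$.

The operator $\sum_{i,j}E_{ij}\otimes E_{ji}$ on $U\otimes U'$ commutes with $X_t$, so it is a scalar. But under conjugation by the diagonal torus acting on $U$ alone, it has the nonzero component $E_{12}\otimes E_{21}$ of nonzero weight. This is a contradiction. So up to duality the support lies in $\{1,2\}$, and §5.3 applies.

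**Other types.** If two simple roots $\alpha_i\ne\alpha_j$ both restrict to $\beta_t$, then $a_ia_j=0$. This is because $\lambda|_S-\beta_t$ has multiplicity at most one in the irreducible $X_t$-module $V_L$. It applies to any two of $\alpha_1,\alpha_2,\alpha_4$ for $B_1^2$, to $\alpha_1,\alpha_7$ for $C_2^2$, and to any two odd-numbered simple roots if $X$ is binary.

Below we write weights of rank one factors as integers, and $\omega_1,\omega_2$ for the fundamental weights of $C_2$. There are four situations.

(i) *$X=B_1^2$.* Then $\lambda=a_4\lambda_4$. The root $\varepsilon_3$ has height $0$, so (H) gives $\lambda=\lambda_4$.

(ii) *$G=D_8$ and $a_7\ne0$.* Then $\lambda=a_2\lambda_2+a_7\lambda_7$. The roots $\varepsilon_4+\varepsilon_7$ and $\alpha=\varepsilon_2-\varepsilon_{m+1}$ have height $0$, so $a_7=1$ and $a_2\le1$. If $a_2=1$, the restrictions of $\lambda$ and $\lambda-\alpha$ are

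- $(5,3,3,1)$ and $(3,3,3,3)$, for $C_1^4$;
- $(3\omega_1+\omega_2,\ \omega_1+\omega_2)$ and $(\omega_1+2\omega_2,\ 3\omega_1)$, for $C_2^2$.

These are not $\Gamma$-conjugate, contrary to (H). So $\lambda=\lambda_7$.

(iii) *$G=D_4$.* Then $X=C_1^3$, $p=2$ and $a_1a_3=0$. Both $\lambda_1$ and $\lambda_3$ restrict to $(1,1,1)$, so interchanging $a_1$ and $a_3$ changes neither side of (2). We may thus assume that $a_3=0$. The root $\alpha_2+\alpha_4$ has height $0$, so $a_2+a_4\le1$. Either §5.3 applies, or $\lambda$ is $\lambda_4$ or $\lambda_1+\lambda_4$.

(iv) *$X$ is binary and we are not in (ii) or (iii).* Then $\lambda=a_2\lambda_2+a_3\lambda_3$ with $a_3\ne0$. The root $\varepsilon_2-\varepsilon_5$ has height $0$, so $\lambda=\lambda_3$.

The highest weights of $V|_X$ now have the form $3w_1-\beta_i-\beta_j$ with $i\ne j$. So the $S$-weight $3w_1-\beta_1-\beta_2-\beta_3$ has multiplicity at most $3$. It is the sum of each of the four triples
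$$\{w_1,\ w_1-\beta_i,\ w_1-\beta_j-\beta_k\}\quad(\{i,j,k\}=\{1,2,3\}),\qquad\{w_1-\beta_1,\ w_1-\beta_2,\ w_1-\beta_3\}.$$
If $t\ge4$, no triple contains two opposite weights, so they give four distinct extremal weights of $V$. This is a contradiction. Hence $t=3$ and $G=C_4$.

**The remaining candidates** are decided, in both directions, by the criterion (2):

| $X<G$ | $\lambda$ | restriction to $S$ | size of $\Gamma\lambda$ | $\dim L_X(\lambda)$ | $\dim V$ |
|---|---|---|---|---|---|
| $B_1^2<B_4$ | $\lambda_4$ | $(3,1)$ | 2 | 8 (4 if $p=3$) | 16 |
| $C_1^4<D_8$ | $\lambda_7$ | $(3,1,1,1)$ | 4 | 32 (16 if $p=3$) | 128 |
| $C_2^2<D_8$ | $\lambda_7$ | $(\omega_1+\omega_2,\ \omega_1)$ | 2 | 64 (48 if $p=5$) | 128 |
| $C_1^3<D_4$, $p=2$ | $\lambda_4$ | $(2,0,0)$ | 3 | 2 | 8 |
| $C_1^3<D_4$, $p=2$ | $\lambda_1+\lambda_4$ | $(3,1,1)$ | 3 | 16 | 48 |
| $C_1^3<C_4$ | $\lambda_3$ | $(3,1,1)$ | 3 | 16 (8 if $p=3$) | 48 (40 if $p=3$) |

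Three of the modules here are not natural, spin or $SL_2$-modules. Each has just two dominant weights, so Lemma 1(b), (F2) and (F4) give
$$
\begin{aligned}
\dim L_{C_2}(\omega_1+\omega_2)&=8+4(2-[p\mid5]),\\
\dim L_{D_4}(\lambda_1+\lambda_4)&=32+8z(4),\\
\dim L_{C_4}(\lambda_3)&=32+8z(3).
\end{aligned}
$$

The orbit sizes use that $H$ induces every permutation of the factors. In type $B$ a transposition $\tau$ lies in $SO(W)$ up to sign, and in type $C$ it lies in $Sp(W)$. In the three embeddings of type $D$, the rank of $\tau-1$ is $2$, $4$ or $6$, so $\tau\in SO(W)$.

The one exception is $H=C_1D_2.2<C_4$ from case 10. There $|\Gamma|=2$, so (2) fails for $\lambda_3$. The candidates that satisfy (2) are exactly those listed in the theorem, up to the interchange in (iii).

### 5.3. Support contained in $\{1,2\}$

Put $d=\dim W_t$, $\beta=\beta_t$ and $\gamma=\beta_{t-1}$. Then
$$w_2=w_1-\beta,\qquad w_{d+1}=w_1-\gamma\ne0,\qquad w_{d+2}=w_1-\beta-\gamma.$$
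Since $3\le d+1<d+2\le N-2$, the weight $\varepsilon_i-\varepsilon_j$ is a positive root for $i\le2$ and $j\in\{d+1,d+2\}$. The root $\varepsilon_2-\varepsilon_{d+1}$ has height $0$, so $a_2\le1$.

Put $s=a_1+2a_2$. We compare two counts of the $S$-weight $\nu=sw_1-\beta-\gamma$.

*Suppose that $a_2=0$ and $s\ge2$.* Then $V|_X=L_X(sw_1)$, in which $\nu$ has multiplicity at most $1$. But $\nu$ is the restriction of both
$$(s-1)\varepsilon_1+\varepsilon_{d+2}\qquad\text{and}\qquad(s-2)\varepsilon_1+\varepsilon_2+\varepsilon_{d+1}.$$
The first is a weight of $V$ by Lemma 1(a). The second is $\mathcal W$-conjugate to a weight of $V_L=\operatorname{Sym}^s(K^3)$, where $L$ has simple roots $\alpha_1,\alpha_2$. This is a contradiction. So $a_2=0$ forces $\lambda=\lambda_1$.

*Suppose that $a_2=1$.* The highest weights of $V|_X$ have the form $sw_1-\beta_i$. So $\nu$ can occur only in $L_X(sw_1-\beta)$ and $L_X(sw_1-\gamma)$. It occurs at most once in each, and not at all if $p\mid s$.

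On the other hand, $\nu$ is the restriction of the two weights
$$\lambda-(\varepsilon_2-\varepsilon_{d+2})\qquad\text{and}\qquad\lambda-(\varepsilon_1-\varepsilon_{d+1})$$
of $V$. Hence $p\nmid a_1+2$, and both have multiplicity one. The second is conjugate to $\lambda-\alpha_1-\alpha_2$, so Lemma 1(b) forces $a_1=0$. Thus $\lambda=\lambda_2$ and $p\ne2$.

It remains to decide $\lambda_2$ for $p\ne2$. If $G$ is orthogonal, then $V=\mathfrak g$ has the proper submodule $\mathfrak h$. Otherwise $V$ is the only nontrivial composition factor of
$$\Lambda^2W=\bigoplus_{|I|\text{ odd}}M_I,\qquad M_I=\bigotimes_{i\in I}\Lambda^2W_i\otimes\bigotimes_{i\notin I}\operatorname{Sym}^2W_i.$$
So $H$ must permute transitively the summands $M_I$ that have a nonzero weight. These include every $M_{\{i\}}$. Hence $H$ is transitive on the factors, which excludes case 10. Moreover, either $t=2$ or $M_{\{1,2,3\}}$ is trivial, and the latter means that $X=C_1^3$.

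This leaves case 11 with $t=2$, and case 13 with $(l,t)=(1,3)$. In both, the $M_{\{i\}}$ are pairwise non-isomorphic irreducible $X$-modules, permuted transitively by $H$. Their dimensions add up to $\dim V$, which is $\dim\Lambda^2W$ in the first case and $24+z(4)=27$ in the second. So $V|_H$ is irreducible in both.

This completes the proof of the theorem. ∎
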